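\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hev}{H^{\rm even}_G}
\newcommand{\Hodd}{H^{\rm odd}_G}

\begin{document}

\title[Antipodal maps and cohomogeneity one actions]{Antipodal maps and the equivariant cohomology of cohomogeneity one actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Goertsches and Mare that $H^*_G(M)$ is a Cohen-Macaulay module over $H^*(BG)$ whenever a compact connected Lie group $G$ acts with cohomogeneity one on a compact connected manifold $M$. Such a manifold is a union of two disk bundles, and an equivariant class on their common boundary extends over one of them exactly when it is fixed by the corresponding antipodal map. The theorem follows from this by averaging and a single Mayer-Vietoris sequence.
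\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact connected manifold without boundary, equipped with a smooth action of a compact connected Lie group $G$ whose principal orbits have codimension one. Cohomology is taken with real coefficients throughout. The equivariant cohomology $H^*_G(M)=H^*(EG\times_G M)$ is a module over the polynomial ring $H^*(BG)$. It need not be free, but its depth always equals its Krull dimension. The purpose of this note is to give a simple proof of this fact, which is the main result of \cite{GM1}.

\begin{thm}[Goertsches and Mare]\label{main}
For $G$ and $M$ as above, the $H^*(BG)$-module $H^*_G(M)$ is Cohen-Macaulay. Its depth and its dimension are both equal to the largest rank of an isotropy group.
\end{thm}

The isotropy groups may be disconnected, no orientability is assumed, and $M/G$ may be an interval or a circle. As in \cite{GM1}, one obtains a criterion for equivariant formality:

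\begin{cor}\label{free}
The module $H^*_G(M)$ is free if and only if some isotropy group has the same rank as $G$.
\end{cor}

The proof in \cite{GM1} has three ingredients besides the Mayer-Vietoris sequence. If all isotropy groups have the same rank, which includes the case $M/G=S^1$, the result is quoted from a theorem of Goertsches and Rollenske \cite[Corollary 4.3]{GR}. Otherwise one uses results of Samelson \cite{Sa} and Borel \cite{Bo} about transitive actions on spheres, which are first extended to disconnected groups by a case analysis. When the two nonprincipal isotropy groups have different ranks, the depth of a relative cohomology module is determined as well. The extension to topological manifolds in \cite{GM2} relies on the same arguments. Later, Carlson, Goertsches, He, and Mare \cite{CGHM} computed the ring $H^*_G(M)$, and recovered the Cohen-Macaulay property when one of the normal spheres is odd-dimensional and an orientability condition holds. Amann and Zarei \cite{AZ} studied the property for Alexandrov spaces by means of rational homotopy theory, under additional hypotheses on the isotropy groups.

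We replace the three ingredients by one observation. Whatever the orbit space, $M$ is a union of two disk bundles, so their common boundary $X$ carries two antipodal involutions. A class in $H^*_G(X)$ extends over one of the disk bundles if and only if it is fixed by the corresponding involution (Proposition \ref{sphere}). By averaging, the image of the Mayer-Vietoris map is then a direct summand of $H^*_G(X)$ (Lemma \ref{summand}), and the theorem follows by counting depths. Apart from the decomposition of $M$, we use only the reduction to a maximal torus, the Thom isomorphism, and elementary properties of depth.

Several parts of the argument come from earlier work. Estimating the depth along the Mayer-Vietoris sequence is the strategy of \cite{GM1}, and averaging is used to produce Cohen-Macaulay summands in \cite{GR} and \cite{GM1}. The separation of the sequence into even and odd degrees appears in \cite{CGHM}. So does, in the orientable equal rank case, a finite dihedral group built from the Weyl groups of the isotropy groups. The antipodal involutions are familiar as the generators of the Weyl group of the action, see \cite[Section 1]{GWZ}. Our contribution is to use them to describe and split the Mayer-Vietoris image in all cases at once.

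\section{Depth and classifying spaces}

Put $R=H^*(BG)$. This is a polynomial ring in $\rk G$ variables of even degree. The depth of a finitely generated graded $R$-module $N$ is the maximal length of an $N$-regular sequence of homogeneous elements of positive degree. Equivalently, it is the least $i$ with $\Ext^i_R(\RR,N)\neq0$; the zero module has depth $\infty$. If $N\ne0$, then $\depth N\le\dim N$, and $N$ is called \emph{Cohen-Macaulay} if equality holds (see \cite[Sections 1.2, 1.5, and 2.1]{BH}). The description by $\Ext$ shows that the depth of a direct sum is the minimum of the depths of the summands, and that
\begin{equation}\label{depth}
\depth\ker f\ \ge\ \min\{\depth N,\ \depth N'+1\}\quad\text{if $f:N\to N'$ is surjective.}
\end{equation}

Let $K$ be a compact Lie group with identity component $K_0$ and maximal torus $T$. For a pair of $K$-manifolds $(Y,Z)$, restriction to $T$ gives the standard isomorphism
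\begin{equation}\label{torus}
H^*_K(Y,Z)\cong H^*_T(Y,Z)^{N_K(T)/T}.
\end{equation}
This holds for disconnected $K$ too, because $K/N_K(T)=K_0/N_{K_0}(T)$ has the real cohomology of a point (see \cite[Ch.~III, Section 1]{Hs}). The following consequence is well known.

\begin{lem}\label{BK}
For every closed subgroup $K\subset G$, the $R$-module $H^*(BK)$ is finitely generated, vanishes in odd degrees, and has depth and dimension equal to $\rk K$.
\end{lem}

\begin{proof}
The ring $H^*(BT)$ is polynomial in $\rk K$ variables of degree two. It is a quotient of $H^*(BT')$, where $T'\supset T$ is a maximal torus of $G$, and $R$ is the ring of invariants of a finite group acting on $H^*(BT')$. So $H^*(BT)$ is a finitely generated $R$-module of dimension $\rk K$, and $R$ contains a homogeneous system of parameters for it. In a polynomial ring such a system is a regular sequence, so the depth is $\rk K$ as well. By \eqref{torus} and averaging over the finite group $N_K(T)/T$, the module $H^*(BK)$ is a nonzero direct summand of $H^*(BT)$. Hence $\rk K\le\depth H^*(BK)\le\dim H^*(BK)\le\rk K$.
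\end{proof}

\section{Topology of linear actions on spheres}

Let a closed subgroup $K\subset G$ act orthogonally on $\RR^n$, $n\ge1$, with unit disk $D$ and unit sphere $S$. Assume that $K$ is transitive on $S$ or that $n=1$. Then the isotropy groups of the points of $S$ have a common rank $r$, and $H^*_K(S)$ vanishes in odd degrees by Lemma \ref{BK}. We write
$$\rho:H^*(BK)=H^*_K(D)\longrightarrow H^*_K(S)$$
for the restriction map, and $\sigma$ for the involutions induced in cohomology by $v\mapsto-v$. Part (b) below is a version of \cite[Proposition 3.1]{GM1}.

\begin{prop}\label{sphere}
(a) The image of $\rho$ is the space $H^*_K(S)^\sigma$ of classes fixed by $\sigma$.

(b) Either $\rk K=r$ and $\rho$ is injective, or $\rk K=r+1$ and $\rho$ is surjective.
\end{prop}

\begin{proof}
(a) The maps $v\mapsto tv$, $-1\le t\le1$, show that $\sigma$ is the identity on $H^*_K(D)$. So $\sigma$ fixes the image of $\rho$.

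For the converse, let $T$ be a maximal torus of $K$. By \eqref{torus}, $H^*_K(D,S)$ embeds in $H^*_T(D,S)$. The latter is generated over $H^*(BT)$ by the Thom class, which has degree $n$ and is multiplied by $(-1)^n$ under $\sigma$. Thus $H^*_K(D,S)$ lives in degrees congruent to $n$ modulo $2$, and $\sigma$ acts on it as $(-1)^n$. Now consider the exact sequence
$$H^*_K(D)\stackrel{\rho}{\longrightarrow}H^*_K(S)\stackrel{\delta}{\longrightarrow}H^{*+1}_K(D,S).$$
If $n$ is even, then $\delta=0$ for degree reasons, so $\rho$ is surjective. If $n$ is odd and $\sigma x=x$, then $\delta x=\delta\sigma x=\sigma\delta x=-\delta x$, so $x$ lies in the image of $\rho$.

(b) If $T$ fixes a point $v\in S$, then $\rk K=r$. Moreover, $\rho$ followed by restriction to $H^*_T(\{v\})$ is the injection $H^*(BK)\to H^*(BT)$, so $\rho$ is injective.

If $T$ fixes no point of $S$, then $r<\rk K$ by the conjugacy of maximal tori, and $\RR^n$ is a sum of planes on which $T$ acts by rotations. Hence $n$ is even and, as we have just seen, $\rho$ is surjective. Each of these planes is fixed pointwise by a subtorus of codimension one, so $r=\rk K-1$.
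\end{proof}

\section{The depth is the largest isotropy rank}

We return to the action of $G$ on $M$, and let $H$ be a principal isotropy group. By Mostert's theorem (\cite{Mo}, see also \cite[Theorem IV.8.2]{Br}), $M/G$ is a closed interval or a circle. Cut it into two closed arcs. Their preimages are tubular neighborhoods of two orbits $G/K^\pm$, and we obtain
$$M=(G\times_{K^-}D^-)\cup_X(G\times_{K^+}D^+),\qquad X=G\times_{K^-}S^-=G\times_{K^+}S^+.$$
Here $D^\pm$ is the unit disk of an orthogonal representation of $K^\pm$, with boundary $S^\pm$. For an interval, $G/K^\pm$ are the two nonprincipal orbits, $K^\pm$ is transitive on $S^\pm$, and $X=G/H$. For a circle, all orbits are principal, $K^\pm=H$ acts trivially on $D^\pm=[-1,1]$, and $X$ consists of two copies of $G/H$. Proposition \ref{sphere} applies to both disks in either situation, with $r=\rk H$.

Set
$$A_\pm=H^*_G(G\times_{K^\pm}D^\pm)=H^*(BK^\pm),\qquad B=H^*_G(X)=H^*_{K^\pm}(S^\pm),$$
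and let $\rho_\pm:A_\pm\to B$ be the restriction maps. The two antipodal maps $[g,v]\mapsto[g,-v]$ of $X$ are $G$-equivariant, so they induce $R$-linear involutions $\sigma_\pm$ of $B$. By Proposition \ref{sphere} (a),
\begin{equation}\label{image}
\rho_\pm(A_\pm)=(1+\sigma_\pm)B.
\end{equation}

\begin{lem}\label{summand}
The submodule $I=\rho_-(A_-)+\rho_+(A_+)$ is a direct summand of $B$.
\end{lem}

\begin{proof}
The equivariant diffeomorphisms of $X$ form a compact Lie group, namely $N_G(H)/H$ or $(N_G(H)/H)^2\rtimes\ZZ_2$, whose identity component acts trivially on $B$. So $\sigma_-$ and $\sigma_+$ generate a finite group. The group $\Gamma$ generated by $-\sigma_-$ and $-\sigma_+$ is then finite too. Averaging over $\Gamma$ is an $R$-linear projection of $B$ with kernel $\sum_{\gamma\in\Gamma}(1-\gamma)B$. Since $1-\gamma\gamma'=(1-\gamma)\gamma'+(1-\gamma')$, it suffices to sum over the two generators. The kernel is therefore $(1+\sigma_-)B+(1+\sigma_+)B$, which is $I$ by \eqref{image}.
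\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose the notation so that $b=\rk K^-$ is the largest isotropy rank. By Proposition \ref{sphere} (b), we have $r\le\rk K^+\le b\le r+1$. By Lemma \ref{BK}, the modules $A_\pm$ and $B$ vanish in odd degrees, $A_\pm$ has depth and dimension $\rk K^\pm$, and $B$ has depth and dimension $r$. The Mayer-Vietoris sequence thus gives isomorphisms of $R$-modules
$$\Hev(M)\cong\ker\big(\rho_--\rho_+:A_-\oplus A_+\to I\big),\qquad\Hodd(M)\cong B/I,$$
the second with a shift of degrees by one. In particular, the nonzero module $H^*_G(M)$ is finitely generated and has dimension at most $b$. It remains to show that its odd and even parts have depth at least $b$.

\smallskip
\noindent{\it The odd part.} By Lemma \ref{summand}, $B/I$ is isomorphic to a direct summand of $B$, so its depth is at least $r$. This suffices if $b=r$. If $b=r+1$, then $\rho_-$ is surjective and $B/I=0$.

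\smallskip
\noindent{\it The even part.} By \eqref{depth}, it is enough to present $\Hev(M)$ as the kernel of a surjection from a module of depth $b$ onto a direct summand of $B$, since such a summand has depth at least $r\ge b-1$. If $\rk K^+=b$, then $A_-\oplus A_+\to I$ is a surjection of this kind, by Lemma \ref{summand}. Otherwise $\rk K^+=r$ and $b=r+1$, so $\rho_+$ is injective and $\rho_-$ is surjective. Projection to $A_-$ then identifies $\Hev(M)$ with the kernel of the surjection $A_-\to B/\rho_+(A_+)$. By \eqref{image}, its target is isomorphic to the direct summand $(1-\sigma_+)B$ of $B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
By the Auslander-Buchsbaum formula (see \cite[Theorem 1.3.3 and Section 1.5]{BH}), a nonzero finitely generated graded $R$-module is free exactly when its depth is $\rk G$. Now apply Theorem \ref{main}.
\end{proof}

\begin{rem}
The proof of Lemma \ref{summand} identifies $B/I$ with $B^\Gamma$. Up to a shift of degrees by one, we therefore always have
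$$\Hodd(M)\cong\{x\in H^*_G(X)\,:\,\sigma_-x=\sigma_+x=-x\}.$$
\end{rem}

We end with an action that is known not to satisfy the orientability condition of \cite{CGHM}, see \cite[Section 5]{CGHM}.

\begin{ex}
Let $G=SO(3)$ act on $M=\RR P^3\,\#\,\RR P^3$ with $H=SO(2)$ and $K^\pm=O(2)$. Then $B=\RR[u]$ with $\deg u=2$, both involutions send $u$ to $-u$, and $R=A_\pm=\RR[u^2]$. Hence $\Hev(M)\cong\RR[u^2]$ and $\Hodd(M)\cong u\,\RR[u^2]$. So $H^*_G(M)$ is free over $R$, with generators in degrees $0$ and $3$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AZ} M.~Amann and M.~Zarei, {\it On the equivariant cohomology of cohomogeneity one Alexandrov spaces}, arXiv:1910.06309.

\bibitem{Bo} A.~Borel, {\it Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. {\bf 57} (1953), 115--207.

\bibitem{Br} G.~E.~Bredon, {\it Introduction to Compact Transformation Groups}, Academic Press, 1972.

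\bibitem{BH} W.~Bruns and J.~Herzog, {\it Cohen-Macaulay Rings}, Cambridge University Press, 1993.

\bibitem{CGHM} J.~D.~Carlson, O.~Goertsches, C.~He, and A.-L.~Mare, {\it The equivariant cohomology ring of a cohomogeneity-one action}, Geom. Dedicata {\bf 203} (2019), 205--223; arXiv:1802.02304.

\bibitem{GM1} O.~Goertsches and A.-L.~Mare, {\it Equivariant cohomology of cohomogeneity one actions}, Topology Appl. {\bf 167} (2014), 36--52; arXiv:1110.6318.

\bibitem{GM2} O.~Goertsches and A.-L.~Mare, {\it Equivariant cohomology of cohomogeneity-one actions: the topological case}, Topology Appl. {\bf 218} (2017), 93--96; arXiv:1609.07316.

\bibitem{GR} O.~Goertsches and S.~Rollenske, {\it Torsion in equivariant cohomology and Cohen-Macaulay $G$-actions}, Transform. Groups {\bf 16} (2011), 1063--1080; arXiv:1009.0120.

\bibitem{GWZ} K.~Grove, B.~Wilking, and W.~Ziller, {\it Positively curved cohomogeneity one manifolds and 3-Sasakian geometry}, J. Differential Geom. {\bf 78} (2008), 33--111.

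\bibitem{Hs} W.-Y.~Hsiang, {\it Cohomology Theory of Topological Transformation Groups}, Springer, 1975.

\bibitem{Mo} P.~S.~Mostert, {\it On a compact Lie group acting on a manifold}, Ann. of Math. {\bf 65} (1957), 447--455; Errata, ibid. {\bf 66} (1957), 589.

\bibitem{Sa} H.~Samelson, {\it Beitr\"age zur Topologie der Gruppen-Mannigfaltigkeiten}, Ann. of Math. {\bf 42} (1941), 1091--1137.

\end{thebibliography}

\end{document}
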